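\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hFs}{\hat{\F}_*}
\newcommand{\supt}{\sup_{t\in\R}}
\newcommand{\sumi}{\sum_{i=1}^n}
\newcommand{\sumj}{\sum_{j=1}^n}
\newcommand{\avi}{\frac1n\sum_{i=1}^n}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A second moment proof of the expansion for the smoothed
residual distribution function in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Summary:}
M\"uller, Schick and Wefelmeyer obtained a uniform stochastic expansion for a
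kernel smoothed distribution function of local quadratic residuals. We give a
short proof of their theorem. The main step is a variance bound, integrated over
the real line. The proof needs only a finite error variance and covers a wider
range of bandwidths.}

\section{Introduction}

Let $(Y_1,Z_1),\dots,(Y_n,Z_n)$ be a random sample from the model $Y=r(Z)+\e$
with unknown regression function $r$. The error $\e$ is centered and independent
of $Z$. It has variance $\sigma^2$, distribution function $F$ and density $f$.
Write $\F$ for the empirical distribution function of the unobserved errors
$\e_1,\dots,\e_n$. M\"uller, Schick and Wefelmeyer (2018), cited below as MSW,
estimate $F$ by a smoothed empirical distribution function $\hFs$ of the
residuals of a local quadratic fit. Their main result, Theorem 2.7 there, is
\begin{equation}\label{A}
\supt n^{1/2}\Big|\hFs(t)-\F(t)-f(t)\avi\e_i\Big|=o_p(1).
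\end{equation}
This gives a functional central limit theorem. It also identifies the influence
function of $\hFs(t)$ as $\ind{\e\le t}-F(t)+f(t)\e$, which is efficient by
M\"uller, Schick and Wefelmeyer (2004).

The difficulty in \eqref{A} is that each residual depends on many errors, while
the bound must be uniform in $t$. MSW truncate the errors, derive a uniform
linearization of the smoother, and expand the integrated kernel to third order.
They split the quadratic term of this expansion into six processes. These are
controlled on grids by exponential inequalities for sums and for degenerate
U-statistics of orders two and three.

The other established approach shows that the estimation error of the smoother,
or an approximation to it, lies in a ball of smooth functions, and then uses
bracketing entropy. See Akritas and Van Keilegom (2001), M\"uller, Schick and
Wefelmeyer (2007) and (2009), and Neumeyer and Van Keilegom (2010). It requires
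uniform bounds on derivatives of the smoother. For one covariate and smoothness
two, Theorem~1 of the 2009 paper assumes a three times continuously
differentiable kernel, an error moment of order greater than $8/3$, and a
bandwidth of order $(n\log n)^{-1/4}$, so it does not contain the theorem of
MSW. On the other hand, that approach handles the unsmoothed empirical
distribution function of the residuals, which the argument below does not.

We condition on the covariates and center the $i$-th summand of $\hFs$ with
respect to $\e_i$ alone. The conditional means can be written in terms of $F$,
and a first order expansion suffices for them. The centering operators are
commuting projections, and this gives a variance bound for the centered sum
$S(t)$ in one line. The same bound applies to the derivative $S'(t)$. Uniformity
in $t$ then comes from the classical Sobolev inequality
$\sup_t S^2(t)\le\|S\|_2\|S'\|_2$. No truncation, exponential inequality,
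U-statistic or entropy bound appears, and we need no uniform rate for the
estimator of $r$. The only result we take from empirical process theory is
Donsker's theorem for independent real observations.

The variance bound, Lemma \ref{lm:proj}, is known. It is a relative of the
inequality of Efron and Stein (1981) and follows from the formula of
Decreusefond and Halconruy (2019, Section 2.1) for the second moment of a
discrete divergence. Chen, Syrgkanis and Austern (2022) use the same idea, which
they call double centering and trace to work on cross-validation, to avoid
Donsker conditions when estimating finite-dimensional parameters. What we add is
its combination with the Sobolev inequality, which turns it into a maximal
inequality for the residual process, Lemma \ref{lm:max}. The reduction to
Proposition \ref{prop} and the outline of Lemma \ref{lm:h} follow MSW, but we
prove both in full.

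Section 2 gives the assumptions and reduces \eqref{A} to Proposition \ref{prop}.
Section 3 contains finite sample inequalities that hold for every linear
smoother. The weights of the local quadratic smoother are studied in Section 4,
and Section 5 combines the two parts.

\section{The estimator and the main result}

Let $w$ and $k$ be kernels, and let $c=c_n$ and $a=a_n$ be positive bandwidths.
Put $p(u)=(1,u,u^2)^\top$. For $x\in[0,1]$, the local quadratic smoother
$\hat r(x)$ is the first coordinate of a vector $\beta\in\R^3$ that minimizes
\[
\sumj\Big(Y_j-\beta^\top p\Big(\frac{Z_j-x}{c}\Big)\Big)^2
w\Big(\frac{Z_j-x}{c}\Big).
\]
Section 4 shows that the minimizer is unique for all $x$ with probability
tending to one. With $K$ denoting the distribution function of $k$, the
estimator is
\[
\hFs(t)=\avi K\Big(\frac{t-\hat\e_i}{a}\Big),
\qquad\text{where } \hat\e_i=Y_i-\hat r(Z_i).
\]
Its counterpart based on the errors is
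\[
\F_a(t)=\avi K\Big(\frac{t-\e_i}{a}\Big)=\int\F(t-ax)k(x)\,dx .
\]

\begin{assumption}\label{ass:G}
The covariate takes values in $[0,1]$ and has a density $g$ that is continuous
and positive on this interval.
\end{assumption}

\begin{assumption}\label{ass:R}
The function $r$ has two continuous derivatives on $[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:F}
We have $E[\e]=0$ and $\sigma^2<\infty$, and $f$ is Lipschitz with constant $L$.
\end{assumption}

\begin{assumption}\label{ass:K}
The kernel $k$ is a continuously differentiable symmetric density that vanishes
outside $[-1,1]$.
\end{assumption}

\begin{assumption}\label{ass:W}
The kernel $w$ is a Lipschitz symmetric density that vanishes outside $[-1,1]$.
\end{assumption}

\begin{assumption}\label{ass:BW}
We have $na^4\to0$, $nc^4=O(1)$ and $na^2c\to\infty$.
\end{assumption}

These conditions are implied by those of MSW, who require an error moment of
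order greater than four, a second derivative of $k$, and the bandwidths
$a\sim n^{-1/4}/\log n$ and $c\sim n^{-1/4}$. Assumption \ref{ass:BW} gives
$a\to0$, $c\to0$ and
\begin{equation}\label{nc}
n^{1/2}c=\frac{na^2c}{(na^4)^{1/2}}\to\infty .
\end{equation}

Donsker's theorem (Billingsley, 1968, Section 16) states that, for continuous
$F$, the process $W_n=n^{1/2}(\F-F)$ converges in distribution in
$D([-\infty,\infty])$ to $B\circ F$, where $B$ is a Brownian bridge. Hence
$\|W_n\|_\infty=O_p(1)$, and $\sup_{|s-t|\le a}|W_n(s)-W_n(t)|=o_p(1)$ when
$a\to0$.

\begin{theorem}\label{thm}
Under Assumptions \ref{ass:G} to \ref{ass:BW}, the expansion \eqref{A} holds,
and $n^{1/2}(\hFs-F)$ has a centered Gaussian limit in distribution in
$D([-\infty,\infty])$.
\end{theorem}

\begin{proof}
Because $\int xk(x)\,dx=0$, we can write
\[
\F_a(t)-\F(t)=n^{-1/2}\int\big(W_n(t-ax)-W_n(t)\big)k(x)\,dx
+\int\big(F(t-ax)-F(t)+axf(t)\big)k(x)\,dx .
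\]
The first term is $o_p(n^{-1/2})$ uniformly in $t$. The second is at most
$La^2=o(n^{-1/2})$ in absolute value. Thus \eqref{A} follows from
Proposition \ref{prop} below.

By \eqref{A}, $n^{1/2}(\hFs-F)$ is uniformly within $o_p(1)$ of
$W_n+fn^{-1/2}\sumi\e_i$. Each of these two summands has a limit with continuous
paths on $[-\infty,\infty]$, since $f$ vanishes at infinity by Lemma \ref{lm:f}.
So their sum is tight. Its finite-dimensional distributions have centered
Gaussian limits by the central limit theorem.
\end{proof}

\begin{proposition}\label{prop}
Under Assumptions \ref{ass:G} to \ref{ass:BW},
\[
\supt\Big|\hFs(t)-\F_a(t)-f(t)\avi\e_i\Big|=o_p(n^{-1/2}).
\]
\end{proposition}

We prove this in Section 5. The following lemma will account for the effect of
an observation on its own fitted value.

\begin{lemma}\label{lm:f}
Under Assumption \ref{ass:F}, $M=\sup_x(1+|x|)f(x)$ is finite, and
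\[
\Big|F\Big(\frac{u}{1-h}\Big)-F(u)\Big|\le2M|h|,\qquad u\in\R,\quad|h|\le1/2 .
\]
\end{lemma}

\begin{proof}
On each side of $x$, the region under the graph of $f$ contains a triangle with
height $f(x)$ and base $f(x)/L$. Hence
$f^2(x)/(2L)\le P(|\e|\ge|x|)\le\min(1,\sigma^2/x^2)$, and $M$ is finite. The
derivative of $h\mapsto F(u/(1-h))$ is $yf(y)/(1-h)$ with $y=u/(1-h)$, and is
therefore bounded by $2M$.
\end{proof}

\section{Auxiliary results}

In this section $n$ and $a$ are fixed, Assumptions \ref{ass:F} and \ref{ass:K}
hold, and only the errors are random. Let $E_j$ integrate out $\e_j$ with the
other errors held fixed, and put $D_jX=X-E_jX$. By independence,
$D_1,\dots,D_n$ are commuting orthogonal projections on the space of
square-integrable functions of the errors. In particular,
$E[(D_jX)^2]\le E[X^2]$. If $X$ does not depend on $\e_j$, then $D_jX=0$.

\begin{lemma}\label{lm:proj}
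For square-integrable functions $X_1,\dots,X_n$ of the errors,
\[
E\Big[\Big(\sumi D_iX_i\Big)^2\Big]\le\sumi\sumj E[(D_jX_i)^2].
\]
\end{lemma}

\begin{proof}
The projections are self-adjoint and commute, so
\[
E[(D_iX_i)(D_jX_j)]=E[(D_jX_i)(D_iX_j)]
\le\tfrac12E[(D_jX_i)^2]+\tfrac12E[(D_iX_j)^2].
\]
Now sum over $i$ and $j$.
\end{proof}

For arbitrary real constants $b_i$ and $h_{ij}$, set
\begin{equation}\label{Delta}
\Delta_i=b_i+\sumj h_{ij}\e_j,\qquad
\rho=\sumi E[\Delta_i^2]=\sumi b_i^2+\sigma^2\sumi\sumj h_{ij}^2,
\end{equation}
and
\[
X_i(t)=K\Big(\frac{t-\e_i+\Delta_i}{a}\Big)-K\Big(\frac{t-\e_i}{a}\Big).
\]
Later $\Delta_i$ will be $\hat r(Z_i)-r(Z_i)$. The next two lemmas treat the two
parts of $X_i=D_iX_i+E_iX_i$. We write $\|\cdot\|_2$ for the norm of $L_2(\R)$
with Lebesgue measure.

\begin{lemma}\label{lm:max}
The process $S(t)=\sumi D_iX_i(t)$ satisfies
\[
E\Big[\supt S^2(t)\Big]\le2\|k\|_2\|k'\|_2\,\frac{\rho}{a^2}.
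\]
\end{lemma}

\begin{proof}
Let $\psi$ be bounded and continuously differentiable with $\|\psi'\|_2<\infty$.
From $\psi(t+u)-\psi(t+v)=\int_v^u\psi'(t+s)\,ds$ and Minkowski's inequality we
get
\begin{equation}\label{shift}
\|\psi(\cdot+u)-\psi(\cdot+v)\|_2\le|u-v|\,\|\psi'\|_2 .
\end{equation}
Put $X_i^\psi(t)=\psi(t-\e_i+\Delta_i)-\psi(t-\e_i)$ and
$S^\psi=\sumi D_iX_i^\psi$. By Fubini's theorem and \eqref{shift},
\[
E\|D_iX_i^\psi\|_2^2\le E\|X_i^\psi\|_2^2\le E[\Delta_i^2]\,\|\psi'\|_2^2 .
\]
For $j\ne i$, neither $\psi(t-\e_i)$ nor $\psi(t-\e_i+\Delta_i-h_{ij}\e_j)$
depends on $\e_j$. We may therefore replace the former by the latter in
$D_jX_i^\psi(t)$, and obtain
\[
E\|D_jX_i^\psi\|_2^2
\le E\|\psi(\cdot-\e_i+\Delta_i)-\psi(\cdot-\e_i+\Delta_i-h_{ij}\e_j)\|_2^2
\le\sigma^2h_{ij}^2\,\|\psi'\|_2^2 .
\]
Apply Lemma \ref{lm:proj} for each $t$ and integrate over $t$. The last two
bounds give
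\begin{equation}\label{L2}
E\|S^\psi\|_2^2\le2\rho\,\|\psi'\|_2^2 .
\end{equation}

For $\psi=K(\cdot/a)$ we have $S^\psi=S$. For $\psi=k(\cdot/a)/a$ we have
$S^\psi=S'$; differentiation under $E_i$ is allowed because $k$ is bounded.
Hence \eqref{L2} yields
\[
E\|S\|_2^2\le2\rho\|k\|_2^2/a
\qquad\text{and}\qquad
E\|S'\|_2^2\le2\rho\|k'\|_2^2/a^3 .
\]
Almost surely, then, $S^2$ and its derivative are integrable, so $S^2$ vanishes
at $\pm\infty$, and
\[
S^2(t)=\int_{-\infty}^tSS'-\int_t^\infty SS'\le\|S\|_2\|S'\|_2,\qquad t\in\R .
\]
Take the supremum and then the expectation, and use the Cauchy--Schwarz
inequality.
\end{proof}

\begin{lemma}\label{lm:mean}
Let $\max_i|h_{ii}|\le1/2$. Then $R(t)=\sumi\big(E_iX_i(t)-f(t)\Delta_i\big)$
satisfies
\[
E\Big[\supt|R(t)|\Big]\le(2+\sigma)M\sumi|h_{ii}|+L(na^2+\rho).
\]
\end{lemma}

\begin{proof}
The variable $\delta_i=\Delta_i-h_{ii}\e_i$ does not depend on $\e_i$, and
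$\e_i-\Delta_i=(1-h_{ii})\e_i-\delta_i$. Since
$K((t-y)/a)=\int\ind{y\le t-ax}k(x)\,dx$, we have
\[
E_iX_i(t)=\int\Big(F\Big(\frac{t-ax+\delta_i}{1-h_{ii}}\Big)-F(t-ax)\Big)k(x)\,dx .
\]
By Lemma \ref{lm:f}, dropping the denominator $1-h_{ii}$ changes this by at most
$2M|h_{ii}|$. For $|x|\le1$, the Lipschitz property of $f$ gives
\[
|F(t-ax+\delta_i)-F(t-ax)-f(t)\delta_i|
\le L\big(a|\delta_i|+\delta_i^2/2\big)\le L(a^2+\delta_i^2).
\]
Finally, $f(t)|\delta_i-\Delta_i|\le M|h_{ii}\e_i|$. None of these three bounds
involves $t$. Add them, sum over $i$, and use $E|\e_i|\le\sigma$ and
$E[\delta_i^2]\le E[\Delta_i^2]$.
\end{proof}

\section{Properties of the local quadratic smoother}

This section involves only the covariates. Put $e=(1,0,0)^\top$,
$u_{ij}=(Z_j-Z_i)/c$ and
\[
Q(x)=\frac1{nc}\sumj(pp^\top w)\Big(\frac{Z_j-x}{c}\Big).
\]
If $Q(Z_1),\dots,Q(Z_n)$ are invertible, the normal equations give
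\[
\hat r(Z_i)=\sumj h_{ij}Y_j
\qquad\text{with}\qquad
h_{ij}=\frac1{nc}\,e^\top Q(Z_i)^{-1}p(u_{ij})w(u_{ij}).
\]
Otherwise set all $h_{ij}$ equal to zero. The biases and the column sums are
\[
b_i=\sumj h_{ij}r(Z_j)-r(Z_i)\qquad\text{and}\qquad s_j=\sumi h_{ij}.
\]

\begin{lemma}\label{lm:h}
Let Assumptions \ref{ass:G}, \ref{ass:R} and \ref{ass:W} hold, and let $c\to0$
and $n^{1/2}c\to\infty$. Then, with probability tending to one, $Q(x)$ is
invertible for all $x\in[0,1]$. Moreover,
\begin{gather}
\max_{i,j}|h_{ij}|=O_p\Big(\frac1{nc}\Big),\qquad
\sumi\sumj h_{ij}^2=O_p\Big(\frac1c\Big),\label{h1}\\
\max_i|b_i|=o_p(c^2),\label{h2}\\
\sumj(s_j-1)^2=o_p(n).\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ and $\GG$ be the distribution function and the empirical distribution
function of the covariates. Donsker's theorem gives
$\|\GG-G\|_\infty=O_p(n^{-1/2})=o_p(c)$. Hence no interval of length $2c$
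contains more than
\[
N=2n\big(c\|g\|_\infty+\|\GG-G\|_\infty\big)=O_p(nc)
\]
covariates. For a Lipschitz function $\phi$ with compact support, integration by
parts, as in Nadaraya (1965), shows that uniformly in $x$,
\begin{equation}\label{lln}
\frac1{nc}\sumj\phi\Big(\frac{Z_j-x}{c}\Big)-\int\phi(u)g(x+cu)\,du
=-\frac1c\int(\GG-G)(x+cu)\phi'(u)\,du=o_p(1).
\end{equation}

In particular, $Q(x)=\int(pp^\top w)(u)g(x+cu)\,du+o_p(1)$ uniformly in $x$. For
$x\in[0,1]$ and $c\le1/2$, this integral is at least $\min_{[0,1]}g$ times one
of the matrices $\int_0^1pp^\top w$ and $\int_{-1}^0pp^\top w$, in the positive
semidefinite order. Both are positive definite, because the density $w$ has mass
$1/2$ on each side of zero. So the eigenvalues of $Q(x)$, $x\in[0,1]$, exceed a
fixed positive number with probability tending to one. This proves invertibility
and the first part of \eqref{h1}. Since $h_{ij}=0$ for $|Z_i-Z_j|>c$, each row
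and each column of $(h_{ij})$ has at most $N$ nonzero entries. This gives the
second part of \eqref{h1}, and also
\begin{equation}\label{abs}
\max_i\sumj|h_{ij}|+\max_j\sumi|h_{ij}|=O_p(1).
\end{equation}

On the event of invertibility, the definition of $Q$ gives
$\sumj h_{ij}p(u_{ij})^\top=e^\top$. Thus $\sumj h_{ij}q(Z_j)=q(Z_i)$ for every
polynomial $q$ of degree at most two. Choosing for $q$ the second order Taylor
polynomial of $r$ at $Z_i$, we find
\[
|b_i|\le c^2\sup_{|x-y|\le c}|r''(x)-r''(y)|\sumj|h_{ij}| .
\]
Now \eqref{h2} follows from \eqref{abs} and the uniform continuity of $r''$.

For \eqref{h3}, let $\Sigma=\int pp^\top w$ and note that $\int pw=\Sigma e$.
Consider the indices $j$ with $2c\le Z_j\le1-2c$. We use the uniform continuity
of $g$ on $[0,1]$ and apply \eqref{lln} to the entries of $pp^\top w$ and of
$u\mapsto p(-u)w(-u)$. Uniformly in these $j$, this gives
\[
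\max_{i:\,|Z_i-Z_j|\le c}\Big\|Q(Z_i)^{-1}-\frac{\Sigma^{-1}}{g(Z_j)}\Big\|=o_p(1)
\quad\text{and}\quad
\frac1{nc}\sumi p(u_{ij})w(u_{ij})=g(Z_j)\Sigma e+o_p(1).
\]
The last sum has at most $N=O_p(nc)$ nonzero terms, all bounded. Therefore
$s_j=e^\top\Sigma^{-1}\Sigma e+o_p(1)=1+o_p(1)$ uniformly in these $j$. There
are at most $2N=o_p(n)$ other indices, and $\max_j|s_j|=O_p(1)$ by \eqref{abs}.
This proves \eqref{h3}.
\end{proof}

\section{Proof of Proposition \ref{prop}}

Lemma \ref{lm:h} applies because of \eqref{nc}. We work on the event that all
$Q(Z_i)$ are invertible and $\max_i|h_{ii}|\le1/2$. This event is determined by
the covariates, and its probability tends to one. On it we have
$\hat\e_i=\e_i-\Delta_i$, with $\Delta_i$ formed as in \eqref{Delta} from the
$b_i$ and $h_{ij}$ of Section 4. Hence $n(\hFs-\F_a)=\sumi X_i$, and
\begin{equation}\label{dec}
n\Big(\hFs(t)-\F_a(t)-f(t)\avi\e_i\Big)=S(t)+R(t)+f(t)T,
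\end{equation}
where $S$ and $R$ are the processes of Lemmas \ref{lm:max} and \ref{lm:mean},
and
\[
T=\sumi(\Delta_i-\e_i)=\sumi b_i+\sumj(s_j-1)\e_j .
\]

Let $E_Z$ denote conditional expectation given $Z_1,\dots,Z_n$. Under this
conditioning, $b_i$ and $h_{ij}$ are constants and the errors keep their joint
distribution, so Section 3 applies. By \eqref{h1}, \eqref{h2} and $nc^4=O(1)$,
both $\rho$ and $\sumi|h_{ii}|$ are $O_p(1/c)$. Lemmas \ref{lm:max},
\ref{lm:mean} and \ref{lm:h}, together with Assumption \ref{ass:BW} and
\eqref{nc}, now give
\begin{align*}
E_Z\Big[\supt S^2(t)\Big]&=O_p\Big(\frac1{a^2c}\Big)=o_p(n),\\
E_Z\Big[\supt|R(t)|\Big]&=O_p\Big(\frac1c+na^2\Big)=o_p(n^{1/2}),\\
E_Z[T^2]&=\Big(\sumi b_i\Big)^2+\sigma^2\sumj(s_j-1)^2
=o_p(n^2c^4)+o_p(n)=o_p(n).
\end{align*}
If $V_n\ge0$ and $E_Z[V_n]=o_p(1)$, then $V_n=o_p(1)$, because
$P(V_n>\eta)\le E[\min(1,E_Z[V_n]/\eta)]\to0$ for each $\eta>0$. Since $f$ is
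bounded, the right-hand side of \eqref{dec} is therefore $o_p(n^{1/2})$
uniformly in $t$. Division by $n$ completes the proof. \qed

\end{document}
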